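\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{corollary*}{Corollary}

\numberwithin{equation}{section}

\newcommand{\OP}{\operatorname}
\newcommand{\Ham}{\OP{Ham}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The $L^p$-metric controls Hofer's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a compact surface the Hofer norm of a Hamiltonian diffeomorphism is bounded in terms of its $L^1$-norm, and hence in terms of its hydrodynamic $L^2$-norm. We find the optimal moduli of continuity. It follows that on a closed surface the topological entropy of Hamiltonian diffeomorphisms is lower semicontinuous in every $L^p$-metric. On $\R^{2n}$ we prove a scale invariant inequality between the two norms, whose critical exponent is half of the dimension.
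\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n$, and let $\Ham(M)$ be its group of Hamiltonian diffeomorphisms. There are two classical ways to measure an element $f$ of this group. The $L^p$-norm $l_p(f)$ is obtained from the $L^p$-norm of the velocity field of an isotopy. On a surface, $l_2$ defines Arnold's metric of ideal hydrodynamics, and $l_1(f)$ is the least average distance which the particles have to travel in order to produce $f$. The Hofer norm $\|f\|$, introduced in \cite{hofer}, is obtained from the uniform norm of the Hamiltonian. It is the norm that controls the invariants of Floer theory.

If $M$ is compact and $p>2n$, the Sobolev inequality gives $\|f\|\le C\,l_p(f)$. For $p\le 2n$ this argument breaks down, since an isotopy of tiny $L^p$-length can have arbitrarily large Hofer length. On surfaces this excludes the two cases of most interest, $p=1$ and $p=2$.

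Accordingly, the two geometries have been studied by different methods. The Hofer diameter was shown to be infinite for closed surfaces of positive genus by Lalonde and McDuff \cite{lm2}, and for the sphere by Polterovich \cite{polterovich}. Shnirelman's conjecture that the $L^2$-diameter is infinite for surfaces was proved by Eliashberg and Ratiu \cite{er} and by Brandenbursky and Shelukhin \cite{bs}, who point out that Polterovich's theorem settles the case of the sphere for $p>2$, but not for $p=2$. Marcinkowski \cite{marcinkowski} gave one proof for all surfaces, and its method was developed further in \cite{bms}. The lower bounds for $l_p$ in these papers come from the Calabi homomorphism, the fundamental group and braids.

We show that the Hofer norm itself is such a lower bound. For $t>0$ put
$$
m_p(t)=t^{\frac{2p}{p+2n}}+t \quad (1\le p<2n),\qquad
m_{2n}(t)=t\,\big(\log(e+1/t)\big)^{1-\frac1{2n}},
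$$
and let $m_p(0)=0$.

\begin{theorem}\label{t:surface}
Let $S$ be a compact connected oriented surface (with or without boundary) and let $1\le p\le 2$. There is $C$ such that $\|f\|\le C\,m_p(l_p(f))$ for every $f\in\Ham(S)$. In particular,
$$
\|f\|\le C\big(l_1(f)^{2/3}+l_1(f)\big)
\quad\text{and}\quad
\|f\|\le C\,l_2(f)\sqrt{\log\big(e+1/l_2(f)\big)}.
$$
\end{theorem}

Neither the exponent $2/3$ nor the logarithm can be improved (Proposition \ref{p:sharp}). There is no inequality in the opposite direction. Indeed, a uniformly small and rapidly oscillating Hamiltonian on an essential annulus in a hyperbolic surface moves a definite portion of the points far away in the universal cover.

By Theorem \ref{t:surface}, every Hofer-Lipschitz invariant is locally H\"older and large scale Lipschitz in every $L^p$-metric. This applies to Floer barcodes \cite{ps}, to the Entov--Polterovich quasimorphism \cite{ep} and to the link quasimorphisms \cite{cghmss}. Here are three further consequences.

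\begin{corollary*}
Let $S$ be a closed oriented surface and $p\ge1$. Equip $\Ham(S)$ with its $L^p$-metric, or with the restriction of the $L^p$-metric of $\OP{Diff}_0(S,\OP{area})$.
\begin{enumerate}
\item Topological entropy is lower semicontinuous on $\Ham(S)$.
\item If the genus is at least $4$ and $k\ge 2$, there are elements of $\Ham(S)$ arbitrarily far from the set $\{g^k : g\in\Ham(S)\}$.
\item If the genus is at least $1$, the positive iterates of any $f\neq Id$ stay at a positive distance from the identity.
\end{enumerate}
\end{corollary*}

Thus positive entropy cannot be destroyed by a Hamiltonian stirring of small kinetic energy, even though such a stirring need not be $C^0$-small and can move any given periodic orbit anywhere.

The next theorem explains why the exponent $1$ appears for surfaces: it is half of the dimension.

\begin{theorem}\label{t:euclid}
Let $n<p<2n$, or $n=p=1$. There is $C=C(n,p)$ such that every compactly supported Hamiltonian diffeomorphism $f$ of $\R^{2n}$ satisfies
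$$
\|f\|\le C\,l_p(f)^{\frac{2p}{p+2n}}.
$$
If $n\ge 2$ and $1\le p\le n$, then the Hofer norm is unbounded on every $L^p$-ball in $\Ham(\R^{2n})$.
\end{theorem}

This is a Sobolev inequality which holds on the group and fails on its Lie algebra. For compact manifolds of higher dimension, the proof of Theorem \ref{t:surface} gives the following.

\begin{theorem}\label{t:compact}
Let $M$ be compact (with or without boundary) and let $2n-1<p\le 2n$. There is $C$ such that $\|f\|\le C\,m_p(l_p(f))$ for every $f\in\Ham(M)$.
\end{theorem}

For closed $M$ and $n\geq 2$ no such bound holds when $p\le n$. We do not know what happens on compact manifolds in the range $n<p\le 2n-1$.

The upper bounds use no Floer theory. In Section \ref{s:cut} we observe that a Hamiltonian of small $L^p$-length is small, on average in time, on the $k$-skeleton of a suitably placed grid, provided that $k<p$ or $k=p=1$. At a small Hofer cost we can therefore make it vanish there. In Section \ref{s:permute} we recall Sikorav's trick \cite{sikorav} (see also \cite[Section 5.6]{hz} and \cite{bip}), which performs consecutive parts of an isotopy simultaneously in different places. Together these give Theorem \ref{t:euclid}. The trick needs room, and a compact manifold has only a limited amount of it. In Section \ref{s:subdivide} we use the trick only to share the length equally among the cells of the grid, and then we repeat the construction inside every cell.

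Two related ideas should be credited. Sikorav's trick was used to bound the Hofer growth of autonomous flows on the sphere in \cite{bfps}. The principle that the complement of a half-dimensional set can be symplectically small goes back to Biran \cite{biran}; for Lagrangian planes and products of planar grids see \cite{ssvz,os}.

\section{The two norms}\label{s:norms}

Fix a Riemannian metric compatible with $\omega$, the standard one on $\R^{2n}$. On a compact manifold this choice affects only the constants. A Hamiltonian is a smooth function $H\colon[0,1]\times M\to\R$. Its support is the closure of the union of the supports of the functions $H_t$. We always assume that the support is compact and disjoint from $\partial M$. The time-one map of $H$ is denoted by $\phi_H$. For an open set $U$, the group $\Ham(U)$ consists of the maps $\phi_H$ with $H$ supported in $U$.

For $1\le p\le\infty$ let
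$$
l_p(H)=\int_0^1\|\nabla H_t\|_{L^p}\,dt,\qquad l_p(f)=\inf\{l_p(H) : \phi_H=f\}.
$$
The Hamiltonian vector field of $H_t$ has length $|\nabla H_t|$, so $l_p(H)$ is the $L^p$-length of the isotopy generated by $H$. The $L^p$-distance between $f$ and $g$ is $l_p(fg^{-1})$.

The Hofer norm of $f\in\Ham(U)$ is
$$
\|f\|_U=\inf\Big\{\int_0^1\max|H_t|\,dt \ :\ \phi_H=f,\ H\text{ is supported in }U\Big\},
$$
and $\|f\|=\|f\|_M$. We do not normalize Hamiltonians on closed manifolds. Hence this norm differs by a factor of at most $2$ from the one defined by $\max H_t-\min H_t$. It is symmetric, subadditive and invariant under conjugation by symplectomorphisms, and it does not increase when $U$ grows. We need three more standard properties.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item If $H$ and $K$ are supported in $U$, then
$$\|\phi_H\|_U\le\|\phi_K\|_U+\int_0^1\max|H_t-K_t|\,dt.$$
\item If $U_1,\dots,U_m\subset U$ are disjoint and $f_i\in\Ham(U_i)$, then
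$$\|f_1\cdots f_m\|_U\le\max_i\|f_i\|_{U_i}.$$
\item If $U\subset\R^{2n}$ and $H^\lambda_t(x)=\lambda^2H_t(x/\lambda)$, then
$$\|\phi_{H^\lambda}\|_{\lambda U}=\lambda^2\|\phi_H\|_U,\qquad l_p(H^\lambda)=\lambda^{1+2n/p}\,l_p(H).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\phi_K^{-1}\phi_H$ is generated by $H_t-K_t$ composed with the flow of $K$, which gives (1). If $\|f_i\|_{U_i}<a$, then after a change of time $f_i$ is generated by a Hamiltonian supported in $U_i$ and bounded by $a$ at every moment. Adding these Hamiltonians gives (2). Part (3) is a change of variables.
\end{proof}

The letter $C$ denotes constants which depend only on $M$ and $p$.

\section{Cutting a Hamiltonian along a grid}\label{s:cut}

We first make a Hamiltonian vanish near a given set without increasing its gradient.

\begin{lemma}\label{l:truncate}
Let $Z\subset M$ be closed and suppose that $\int_0^1\max_Z|H_t|\,dt<a$. Then there is a Hamiltonian $H'$, with support contained in $\OP{supp}(H)-Z$, such that $|\nabla H'_t|\le|\nabla H_t|$ everywhere and
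$$
\|\phi_H\|\le 2a+\|\phi_{H'}\|.
$$
\end{lemma}

\begin{proof}
Choose a smooth function $c(t)>\max_Z|H_t|$ with $\int_0^1c(t)\,dt\le a$. Let $\theta\colon\R\to\R$ be a smooth function such that $\theta=0$ on $[-1,1]$, $0\le\theta'\le1$ and $|\theta(u)-u|\le2$. Put
$$
H'_t=c(t)\,\theta\big(H_t/c(t)\big).
$$
The support of $H'$ lies in the projection to $M$ of the compact set $\{(t,x):|H_t(x)|\ge c(t)\}$, and this projection is disjoint from $Z$. The bound on the gradient is clear. Since $|H_t-H_t'|\le 2c(t)$, Lemma \ref{l:basic}(1) finishes the proof.
\end{proof}

The set $Z$ will be a skeleton of a cubical grid. For $\eta>0$, $v\in[0,\eta)^{2n}$ and $1\le k\le 2n-1$, define
$$
Z^k(\eta,v)=\{x\in\R^{2n} : x_i\in v_i+\eta\Z\ \text{ for at least $2n-k$ indices } i\}.
$$
We write $\mathbb{E}_v$ for the average over $v$. Let $I=[0,1]^{2n}$, and for $\eta\le1$ put
$$
\kappa(\eta)=\eta^{1-2n/p}\quad(p<2n),\qquad \kappa(\eta)=\big(\log(e/\eta)\big)^{1-\frac1{2n}}\quad(p=2n).
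$$

\begin{lemma}\label{l:slice}
Assume that $k<p\le 2n$, or that $k=p=1$.
\begin{enumerate}
\item If $u$ is a smooth function on $I$ and $1/\eta$ is an integer, then
$$\mathbb{E}_v\max_{I\cap Z^k(\eta,v)}|u|\le C\kappa(\eta)\,\|u\|_{W^{1,p}(I)}.$$
\item If $p<2n$ and $u$ is a smooth compactly supported function on $\R^{2n}$, then
$$\mathbb{E}_v\max_{Z^k(1,v)}|u|\le C\,\|\nabla u\|_{L^p}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a translate of $[0,\eta]^{2n}$ and let $u_Q$ be the mean of $u$ over $Q$. We claim that
\begin{equation}\label{e:slice}
\mathbb{E}_v\max_{Q\cap Z^k(\eta,v)}|u-u_Q|^p\le C\eta^{p-2n}\int_Q|\nabla u|^p.
\end{equation}
By scaling we may take $\eta=1$. For almost every $v$, the set $Q\cap Z^k(1,v)$ is a union of $\binom{2n}{k}$ slices of $Q$, one parallel to each coordinate $k$-plane. Each slice $P$ is a unit $k$-cube, so the Sobolev inequality in dimension $k$ gives
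$$
\max_P|u-u_Q|^p\le C\int_P\big(|u-u_Q|^p+|\nabla u|^p\big).
$$
This is the only place where the assumption relating $k$ and $p$ is used. The position of $P$ is uniformly distributed, so the average of the last integral equals the corresponding integral over $Q$. The Poincar\'e inequality now gives \eqref{e:slice}.

Tile $I$, respectively $\R^{2n}$, by such cubes $Q$. Summing \eqref{e:slice} over the tiles and using Jensen's inequality, we obtain
$$
\mathbb{E}_v\max_{Z^k(\eta,v)}|u|\le\max_Q|u_Q|+C\eta^{1-2n/p}\|\nabla u\|_{L^p},
$$
where the maximum on the left is taken within the domain of $u$.

It remains to bound $u_Q$. If $p<2n$, let $q=2np/(2n-p)$. By H\"older's inequality $|u_Q|\le\eta^{1-2n/p}\|u\|_{L^q}$, and both statements follow from the Sobolev inequality in dimension $2n$. If $p=2n$, assume $\|u\|_{W^{1,p}(I)}=1$. Trudinger's inequality says that $\int_I\exp(c|u|^{2n/(2n-1)})\le C$ for some $c=c(n)>0$. By Jensen's inequality $\exp(c|u_Q|^{2n/(2n-1)})\le C\eta^{-2n}$, that is, $|u_Q|\le C\kappa(\eta)$.
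\end{proof}

We shall apply this lemma to $u=H_t$ and integrate over $t$. By Fubini's theorem there is then one position $v$, independent of time, for which $\int_0^1\max_{Z^k(\eta,v)}|H_t|\,dt$ satisfies the integrated bound.

\section{Permuting cubes}\label{s:permute}

The following lemma is the form of Sikorav's trick that we need.

\begin{lemma}\label{l:sikorav}
Let $s\in\Ham(U)$, let $V_1,\dots,V_m\subset U$ be open and let $N_1,\dots,N_m\ge1$. Assume that the sets $s^j(V_i)$, for $1\le i\le m$ and $0\le j<N_i$, are pairwise disjoint. If $f_i=f_{i,0}f_{i,1}\cdots f_{i,N_i-1}$ with $f_{i,j}\in\Ham(V_i)$, then
$$
\|f_1\cdots f_m\|_U\le2\|s\|_U+\max_{i,j}\|f_{i,j}\|_{V_i}.
$$
\end{lemma}

\begin{proof}
Let $b_{i,j}=f_{i,j+1}\cdots f_{i,N_i-1}$, so that $b_{i,N_i-1}=Id$. Put $b=\prod_{i,j}s^jb_{i,j}s^{-j}$. We have
$$
f_1\cdots f_m\cdot sbs^{-1}b^{-1}=\prod_{i,j}s^jf_{i,j}s^{-j}.
$$
Indeed, both sides are supported in the union of the sets $s^j(V_i)$. On $V_i$ the identity reads $f_ib_{i,0}^{-1}=f_{i,0}$, and on $s^j(V_i)$ with $j\ge1$ it reads $b_{i,j-1}b_{i,j}^{-1}=f_{i,j}$. The commutator $s\cdot bs^{-1}b^{-1}$ has norm at most $2\|s\|_U$, and the right hand side is estimated by Lemma \ref{l:basic}(2).
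\end{proof}

The map $s$ will be a permutation of cubes. By a \emph{grid of mesh $\eta$} we mean an open box $B\subset\R^{2n}$, with sides parallel to the axes, divided into cubes of side $\eta$. The open cubes are called \emph{cells}. Given $\delta\in(0,1)$, the \emph{core} of a cell is the concentric closed cube of side $\delta\eta$.

\begin{lemma}\label{l:permute}
Let $B$ be a grid of mesh $\eta$ and let $\delta\in(0,1)$. For every permutation $\pi$ of the cells there is $s\in\Ham(B)$ which translates the core of each cell $Q$ onto the core of $\pi(Q)$ and satisfies $\|s\|_B\le2\eta^2$.
\end{lemma}

Note that the bound depends neither on $\delta$ nor on the number of cells.

\begin{proof}
We may take $\eta=1$. Consider first the transposition of two cells with a common face. Together with this face they form a set $R\times Q'$, where $R$ is an open rectangle of area $2$ in a symplectic coordinate plane and $Q'$ is an open unit cube in $\R^{2n-2}$. The two cores project to two squares of side $\delta$ in $R$.

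Identify $R$ symplectically with the round disc of area $2$. There is a compactly supported radial Hamiltonian, with values in $[0,1]$, whose time-one map is the half-turn on a concentric disc of area greater than $2\delta^2$. Let $\iota$ be a symplectic embedding of the closed square of side $\delta$ into an open half of this smaller disc. The half-turn exchanges the disjoint embeddings $\iota$ and $-\iota$. In dimension two, isotopy extension and Moser's argument show that any two symplectic embeddings of a disjoint pair of closed squares into an open disc differ by a compactly supported Hamiltonian diffeomorphism. After a conjugation we therefore get a Hamiltonian $h$ on $R$, with $|h|\le1$, whose time-one map exchanges our two squares by translations.

Multiply $h$ by a cut-off function $Q'\to[0,1]$ equal to $1$ near the projection of the cores. This realizes the transposition by an element of norm at most $1$ in $\Ham(R\times Q')$.

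Such transpositions generate the symmetric group, so every permutation is realized by some element of $\Ham(B)$. The cells can be ordered so that consecutive ones have a common face. Hence every involution is conjugate, in the symmetric group, to a product of disjoint transpositions of the above kind. By Lemma \ref{l:basic}(2) and conjugation invariance, every involution is realized with norm at most $1$. Finally, every permutation is a product of two involutions.
\end{proof}

\section{The Euclidean case}\label{s:euclid}

In $\R^{2n}$ there is unlimited room, and one cut is enough.

\begin{proof}[Proof of Theorem \ref{t:euclid}]
Let $n<p<2n$ or $n=p=1$. By Lemma \ref{l:basic}(3), it suffices to show that $\|\phi_H\|\le C$ whenever $l_p(H)=1$.

By Lemma \ref{l:slice}(2) there is $v$ such that $\int_0^1\max_{Z^n(1,v)}|H_t|\,dt\le C$. After a translation we may assume $v=0$. By Lemma \ref{l:truncate} it remains to bound $\|\phi_{H'}\|$, where the support $K$ of $H'$ is disjoint from $Z^n(1,0)$.

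Write points of $\R^{2n}$ as $(z_1,\dots,z_n)$, with $z_i$ in the $i$-th symplectic coordinate plane, and divide the plane into unit cells by the integer lines. Let $D=(-L,L)^2$, where $L$ is an integer so large that $K\subset D^n$. If each $z_i$ lies on an integer line, then the point belongs to $Z^n(1,0)$. Thus every point of $K$ has a coordinate $z_i$ lying in a cell. By compactness, for $\delta$ close to $1$ the set $K$ is contained in
$$
V=\{z\in D^n : \text{some $z_i$ lies in the interior of a core}\}.
$$
Dividing the time interval, write $\phi_{H'}=f_0\cdots f_{N-1}$ with $f_j\in\Ham(V)$ and $\|f_j\|_V\le1$.

Let $B$ be a planar grid consisting of $D$ and $N-1$ translates of $D$ placed in a row. Apply Lemma \ref{l:permute}, in dimension two, to the permutation of cells which permutes these $N$ squares cyclically. We get a Hamiltonian $h$ supported in $B$, with $\int_0^1\max|h_t|\,dt\le3$, such that for $1\le j<N$ the $j$-th iterate of $\phi_h$ moves every core contained in $D$ out of $D$.

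The function $h_t(z_1)+\dots+h_t(z_n)$ generates $\phi_h\times\dots\times\phi_h$, and its flow preserves $B^n$. Cut it off outside a neighborhood of the closure of $B^n$, and let $s$ be the time-one map. Then $\|s\|\le3n$. For $1\le j<N$, every point of $s^j(V)$ has a coordinate outside $D$. Hence $V,s(V),\dots,s^{N-1}(V)$ are pairwise disjoint, and Lemma \ref{l:sikorav} gives
$$
\|\phi_{H'}\|\le 6n+1.
$$

Now let $n\ge2$ and $p\le n$. Let $\Lambda$ be a Lagrangian torus and let $H$ be a Hamiltonian, with flow $\phi_t$, such that $\phi_1(\Lambda)\cap\Lambda=\emptyset$. The codimension of $\Lambda$ is $n$. Therefore there are compactly supported smooth functions $\chi$, equal to $1$ near $\Lambda$, with arbitrarily small $W^{1,p}$-norm (for $p=n\ge 2$ one uses a logarithmic cut-off). The flow of
$$
G_t=H_t\cdot(\chi\circ\phi_t^{-1})
$$
agrees with $\phi_t$ on $\Lambda$. Moreover, $l_p(G)$ is at most $\|\chi\|_{W^{1,p}}$ times a constant depending on $H$. So $\Lambda$ is displaced by maps of arbitrarily small $L^p$-norm.

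On the other hand, by Chekanov's theorem \cite{chekanov}, the Hofer norms of the maps displacing $\Lambda$ are bounded below by a positive number. Dilating $\Lambda$ makes this number as large as we wish.
\end{proof}

The last argument also applies to a small torus in a Darboux chart of a closed manifold. It shows that there, too, the Hofer norm is not $L^p$-continuous if $n\ge2$ and $p\le n$.

\section{A subdivision inequality}\label{s:subdivide}

In this section and the next one we assume that
\begin{equation}\label{e:range}
2n-1<p\le2n\qquad\text{or}\qquad n=p=1.
\end{equation}
This covers Theorems \ref{t:surface} and \ref{t:compact}. It allows us to take $k=2n-1$ in Lemma \ref{l:slice}, and hence to cut a Hamiltonian into pieces with small disjoint supports.

For $a,b\ge0$ define
$$
F(a,b)=\sup\big\{\|\phi_H\|_{\OP{int} I} \ :\ H\text{ is supported in }\OP{int}I,\ l_p(H)\le a,\ l_\infty(H)\le b\big\}.
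$$
The function $F$ is non-decreasing in both variables. Since $H_t$ vanishes near $\partial I$, we have
\begin{equation}\label{e:apriori}
F(a,b)\le b.
\end{equation}
Our goal is a bound independent of $b$. The second variable serves only to terminate an iteration.

After cutting, the $L^p$-length may be concentrated in a few cells. The next lemma says that we may proceed as if it were evenly distributed.

\begin{lemma}\label{l:balance}
Let $B$ be a grid of mesh $\eta$ with $m\ge2$ cells, and let $H$ be supported in the union of the cells. Then
$$
\|\phi_H\|_B\le12\eta^2+3\eta^2F\Big(2m^{-1/p}\eta^{-1-2n/p}\,l_p(H),\ \eta^{-1}l_\infty(H)\Big).
$$
\end{lemma}

\begin{proof}
We may assume $H\ne0$. Let $H^Q$ be the part of $H$ supported in the cell $Q$. H\"older's inequality, applied at each moment of time, gives
$$
\sum_Ql_p(H^Q)\le m^{1-1/p}\,l_p(H).
$$
Put $\tau=2m^{-1/p}l_p(H)$ and $N_Q=\lfloor l_p(H^Q)/\tau\rfloor+1$. Then $\sum_Q(N_Q-1)\le m/2$.

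Dividing the time interval, we write $\phi_{H^Q}$ as a product of $N_Q$ maps $f_{Q,j}$. Each of them is generated by a Hamiltonian supported in $Q$, with $l_p\le\tau$ and $l_\infty\le l_\infty(H)$. By Lemma \ref{l:basic}(3),
$$
\|f_{Q,j}\|_Q\le E,\qquad\text{where}\quad E=\eta^2F\big(\eta^{-1-2n/p}\tau,\ \eta^{-1}l_\infty(H)\big).
$$
Let $\epsilon>0$, and let $V_Q$ be the interior of the core of $Q$. If $\delta$ is close enough to $1$, then $f_{Q,j}\in\Ham(V_Q)$ and $\|f_{Q,j}\|_{V_Q}\le E+\epsilon$ for all $Q$ and $j$.

Divide the cells into three families, each with at most $m/2$ members, and let $\mathcal A$ be one of them. At least $m/2$ cells do not belong to $\mathcal A$. So we can assign $N_Q-1$ of these to each $Q\in\mathcal A$, using no cell twice. Consider a permutation which, for every $Q\in\mathcal A$, cyclically permutes $Q$ and the cells assigned to it. Let $s$ be its realization from Lemma \ref{l:permute}. Lemma \ref{l:sikorav} gives
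$$
\Big\|\prod_{Q\in\mathcal A}\phi_{H^Q}\Big\|_B\le4\eta^2+E+\epsilon.
$$
The map $\phi_H$ is a product of three such terms, and $\epsilon$ is arbitrary.
\end{proof}

\begin{proposition}\label{p:subdivide}
Let $M$ be a compact connected symplectic manifold, or the cube $I$. There are $C\ge1$ and $\eta_0>0$ with the following property. If $\eta\le\eta_0$ and $1/\eta$ is an integer, then every Hamiltonian $H$ on $M$ satisfies
$$
\|\phi_H\|\le C\kappa(\eta)\,l_p(H)+C\eta^2+C\eta^2F\Big(\frac C\eta\,l_p(H),\ \frac C\eta\,l_\infty(H)\Big).
$$
\end{proposition}

\begin{proof}
After multiplying $\omega$ by a constant, we can find symplectically embedded copies $I_1,\dots,I_r\subset M$ of $I$ and a number $\rho>0$ such that every ball of radius $\rho$ in $M$ lies in one of them. Near the boundary we use Darboux coordinates in which $M$ is a coordinate half-space. If $M=I$, we take $r=1$.

If $M$ is closed, we subtract from $H_t$ its mean. Otherwise $H_t$ vanishes near $\partial M$. In both cases $\|H_t\|_{W^{1,p}}\le C\|\nabla H_t\|_{L^p}$ by the Poincar\'e inequality. By Lemma \ref{l:slice}(1), in the coordinates of each $I_i$ we can choose a set $Z_i=I_i\cap Z^{2n-1}(\eta/2,v_i)$ so that $Z=Z_1\cup\dots\cup Z_r$ satisfies
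$$
\int_0^1\max_Z|H_t|\,dt\le C\kappa(\eta)\,l_p(H).
$$
Lemma \ref{l:truncate} gives $H'$, supported in $M-(Z\cup\partial M)$, with $|\nabla H'_t|\le|\nabla H_t|$ and
$$
\|\phi_H\|\le C\kappa(\eta)\,l_p(H)+\|\phi_{H'}\|.
$$

In each $I_i$ we consider $2^{2n}$ grids of mesh $\eta$. They are obtained by choosing, in every coordinate, one of the intervals $(0,1)$ and $(\eta/2,1-\eta/2)$, divided into parts of length $\eta$. Each of these grids has at least $(2\eta)^{-2n}$ cells. Every open box in $I_i$ with sides parallel to the axes and of length at most $\eta/2$ lies in a cell of one of them.

Let $W$ be a component of $M-(Z\cup\partial M)$ and let $x\in W$. Choose $I_i$ containing the $\rho$-ball about $x$, and let $P$ be the component of $x$ in $\OP{int}I_i-Z_i$. It is a box with sides at most $\eta/2$. If $\eta_0$ is small, its closure lies in the open $\rho$-ball about $x$, and so the faces of $P$ lie in $Z_i\cup\partial M$. Hence $W\subset P$, and $W$ lies in a cell of one of our grids.

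The support of $H'$ meets finitely many components $W$. Assign each of them to a grid having a cell which contains it. This writes $H'$ as a sum of $2^{2n}r$ Hamiltonians with disjoint supports, each supported in the union of the cells of one grid. The map $\phi_{H'}$ is the product of their time-one maps. Their lengths $l_p$ and $l_\infty$, computed in the charts, are at most $C\,l_p(H)$ and $C\,l_\infty(H)$. We apply Lemma \ref{l:balance} to each of them and use $m^{-1/p}\eta^{-2n/p}\le C$.
\end{proof}

\section{Proofs of the theorems on compact manifolds}\label{s:proofs}

In Proposition \ref{p:subdivide} the arguments of $F$ grow like $\eta^{-1}$, while the factor in front of $F$ is of order $\eta^2$. We can therefore iterate it.

\begin{lemma}\label{l:cube}
There is $C$ such that $F(a,b)\le C(a+1)$ for all $a$ and $b$.
\end{lemma}

\begin{proof}
Let $C_0$ be the constant of Proposition \ref{p:subdivide} for $M=I$. Fix an admissible $\eta$ with $C_0^2\eta\le\frac12$, and put $\alpha=C_0\eta^2$ and $\beta=C_0/\eta$. Then $\alpha\le\alpha\beta\le\frac12$, and for a constant $C_1$ we have
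$$
F(a,b)\le C_1(a+1)+\alpha F(\beta a,\beta b).
$$
Applying this $j$ times and then using \eqref{e:apriori}, we get
$$
F(a,b)\le C_1\sum_{i=0}^{j-1}\alpha^i(\beta^ia+1)+\alpha^j\beta^jb\le2C_1(a+1)+2^{-j}b.
$$
Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:surface} and \ref{t:compact}]
Let $f=\phi_H$ and $\ell=l_p(H)>0$. Proposition \ref{p:subdivide} and Lemma \ref{l:cube} give, for every admissible $\eta$,
$$
\|f\|\le C\big(\kappa(\eta)\ell+\eta^2+\eta\ell\big)\le C\big(\kappa(\eta)\ell+\eta^2\big).
$$
Take the largest admissible $\eta$ not exceeding $\ell^{p/(p+2n)}$. If $\ell$ is bounded away from zero, then so is $\eta$, and the right hand side is at most $C\ell$. If $\ell$ is small, then $\eta$ is comparable to $\ell^{p/(p+2n)}$. In that case the right hand side is at most $C\ell^{2p/(p+2n)}$ for $p<2n$, and at most $C\ell\,(\log(e+1/\ell))^{1-\frac1{2n}}$ for $p=2n$. Thus $\|f\|\le C\,m_p(\ell)$. It remains to take the infimum over $H$.
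\end{proof}

Let $S$ be a closed oriented surface. Denote by $\tilde l_p$ the $L^p$-norm on $\OP{Diff}_0(S,\OP{area})$, in which all area preserving isotopies are allowed. On $\Ham(S)$ we have $\tilde l_p\le l_p$. The smaller norm also controls the Hofer norm.

\begin{proposition}\label{p:flux}
If $1\le p\le2$ and $f\in\Ham(S)$, then
$$\|f\|\le C\big(m_p(\tilde l_p(f))+\tilde l_p(f)^2\big).$$
\end{proposition}

\begin{proof}
Choose area preserving flows $\psi_1^t,\dots,\psi_k^t$ whose fluxes form a basis of $H^1(S;\R)$. Using this basis, put $\sigma(a)=\psi_1^{a_1}\cdots\psi_k^{a_k}$ for $a\in H^1(S;\R)$. On the torus we choose translations. Then $\sigma(a)=Id$ for all $a$ in the flux group, since on the other surfaces this group is trivial.

Let $g_t$ be an area preserving isotopy starting at the identity, of $L^p$-length $\ell\le1$. Let $a(t)$ be its flux up to time $t$. Pairing with closed $1$-forms shows that $|\dot a(t)|$ is bounded by a constant times the $L^1$-norm of the velocity field. So the path $a(t)$ has length at most $C\ell$. It follows that $\sigma(a(t))^{-1}g_t$ is a Hamiltonian isotopy of $L^p$-length at most $C\ell$. By Theorem \ref{t:surface}, $g_1=\sigma(a(1))h$ with $\|h\|\le C\,m_p(\ell)$.

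Now take an area preserving isotopy from the identity to $f$, of any length $\ell>0$. Divide it into $N=\lceil\ell\rceil$ parts of equal length, with fluxes $a^1,\dots,a^N$. By the above and by conjugation invariance,
$$
f=\sigma(a^N)\cdots\sigma(a^1)\,h,\qquad\|h\|\le CN\,m_p(\ell/N).
$$
Since $f$ is Hamiltonian, $a^1+\dots+a^N$ lies in the flux group. The word $\sigma(a^N)\cdots\sigma(a^1)$ can be transformed into $\sigma(a^1+\dots+a^N)=Id$ by at most $CN(N-1)$ exchanges of neighboring factors $\psi_i^s$ and $\psi_j^t$, with $|s|,|t|\le C$. Each exchange multiplies it by a conjugate of a commutator of these factors, which is Hamiltonian and has Hofer norm at most $C$. Hence $\|f\|\le CN\,m_p(\ell/N)+CN(N-1)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of the Corollary]
We have $\tilde l_1\le C\,\tilde l_p\le C\,l_p$. By Proposition \ref{p:flux}, for either of the two $L^p$-metrics, convergent sequences in $\Ham(S)$ converge in Hofer's metric, and a bound on the distance implies a bound on the Hofer distance. So it is enough to know the three statements for Hofer's metric. In that case (1) is a theorem of Alves and Meiwes \cite{am}, (2) is due to Polterovich and Shelukhin \cite{ps}, and (3) to Alizadeh and Shelukhin \cite{as}.
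\end{proof}

Finally, we check that the moduli $m_p$ are optimal.

\begin{proposition}\label{p:sharp}
Let $M$ be closed and let $p$ satisfy \eqref{e:range}. There are $c>0$ and elements $f\ne Id$ of arbitrarily small $L^p$-norm such that $\|f\|\ge c\,m_p(l_p(f))$.
\end{proposition}

\begin{proof}
Suppose $p<2n$. Let $H$ be a Hamiltonian on $\R^{2n}$ whose time-one map displaces the unit ball. For small $\lambda$, place $H^\lambda$ in a Darboux chart and let $f=\phi_{H^\lambda}$. Then $l_p(f)\le C\lambda^{1+2n/p}$, so $m_p(l_p(f))\le C\lambda^2$. Since $f$ displaces a ball of radius $\lambda$, the energy-capacity inequality \cite{lm1} gives $\|f\|\ge c\lambda^2$.

Suppose $p=2n$. In a Darboux chart take a smooth logarithmic cut-off function $u$, with values in $[0,1]$, equal to $1$ on the ball of radius $\lambda$ and supported in a fixed ball. It can be chosen so that
$$
\|\nabla u\|_{L^{2n}}\le C\big(\log(1/\lambda)\big)^{-1+\frac1{2n}},\qquad\|u\|_{C^3}\le C\lambda^{-3}.
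$$
Let $f$ be the time-one map of $\lambda^4u$. The first bound gives $m_{2n}(l_{2n}(f))\le C\lambda^4$. By the second, $f$ is $C^2$-close to the identity. In a $C^2$-neighborhood of the identity Hofer's metric is flat \cite{bp,mcduff}: in our normalization, the norm of a map is half of the oscillation of its generating function. The critical values of the generating function of $f$ are, up to a sign and an additive constant, those of $\lambda^4u$. Hence $\|f\|=\lambda^4/2$.
\end{proof}

\end{document}
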